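\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\defeq}{\coloneqq}
\newcommand{\kl}[2]{\operatorname{KL}(#1\,\|\,#2)}
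\newcommand{\pd}{\pi^\star_\diamond}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\Err}{\mathsf{Err}}
\DeclareMathOperator{\gap}{gap}

\title{Sharp polyhedral approximation rates\\ for mean-field variational inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean-field approximation $\pi^\star$ of a distribution $\pi$ on $\R^d$ can be computed by minimizing the KL divergence over a finite-dimensional polyhedral set of product measures. We study how large this set has to be. For strongly log-concave $\pi$ with condition number $\kappa$, we construct a set of dimension $O(\kappa^{1/3}d^{7/6}\eps^{-1/3})$ whose KL minimizer is $\eps$-close to $\pi^\star$ in the rescaled Wasserstein distance. This improves all three exponents in the bound $\widetilde O(\kappa^{3/2}d^{5/4}\eps^{-1/2})$ of Jiang, Chewi, and Pooladian. The exponents of $d$ and $\eps$ are optimal, and so is that of $\kappa$ once $d$ exceeds $\kappa^4/\eps$ by a logarithmic factor. The construction does not need smoothness: dimension $O(d^{4/3}\eps^{-2/3})$ suffices for every strongly log-concave target, including targets with hard constraints. For the excess KL divergence and for the best approximation error, we find the optimal dimension up to absolute constants, for all $d$, $\eps\le1$, and $2\le\kappa\le\infty$.
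\end{abstract}

\section{Introduction}

This paper gives upper and lower bounds on the number of parameters needed for nonparametric mean-field variational inference (MFVI). Given $\pi\propto\exp(-V)$ on $\R^d$, the problem is to find
\begin{equation}\label{eq:mfvi}
\pi^\star\in\operatorname*{arg\,min}_{\mu\in\cP(\R)^{\otimes d}}\kl\mu\pi\,.
\end{equation}
The constraint set is infinite-dimensional. \citet{JCP} proposed to replace it by a \emph{polyhedral} set: the pushforwards of a reference measure by conic combinations of finitely many coordinate-wise increasing maps, together with translations. Finding the KL minimizer $\pd$ over such a set is a Euclidean convex program.

Their end-to-end guarantee rests on an approximation theorem \citep[Theorem~5.9]{JCP}. If $V$ is $\ell_V$-strongly convex and $L_V$-smooth, and $\kappa\defeq L_V/\ell_V$, then $\widetilde O(\kappa^{3/2}d^{5/4}\eps^{-1/2})$ maps suffice to ensure $\sqrt{\ell_V}\,W_2(\pd,\pi^\star)\le\eps$. Two features of this bound call for an explanation. Its dependence on $d$ and $\eps$ is worse than what is needed for the set merely to \emph{contain} a good approximation of $\pi^\star$. It also diverges with $\kappa$, so it says nothing about posteriors with an $\ell_1$ penalty or a constrained support. We show that both features can be removed.

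\subsection*{Main contributions}

\paragraph*{Approximation rates.}
We construct one sequence of polyhedral sets, which does not depend on $\ell_V$ or $L_V$, with the guarantees in Table~\ref{tab} (Theorem~\ref{thm:upper}). The bounds have no logarithmic factors and remain finite at $\kappa=\infty$. The bound on the excess KL divergence holds for every log-concave target.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{lll}
\hline
Guarantee & \citet{JCP} & This paper\\ \hline
$\sqrt{\ell_V}\,W_2(\pd,\pi^\star)\le\eps$ &
$\widetilde O\Bigl(\dfrac{\kappa^{3/2}d^{5/4}}{\eps^{1/2}}\Bigr)$ &
$O\Bigl(\dfrac{\kappa^{1/3}d^{7/6}}{\eps^{1/3}}\wedge\dfrac{\kappa^{1/5}d^{6/5}}{\eps^{2/5}}\wedge\dfrac{d^{4/3}}{\eps^{2/3}}\Bigr)$\\
$\kl\pd\pi-\kl{\pi^\star}\pi\le\eps^2$ &
$\widetilde O\Bigl(\dfrac{\kappa^{3/2}d^{5/4}}{\eps^{1/2}}\Bigr)$ &
$\Theta\Bigl(\dfrac{\kappa^{1/4}d^{5/4}}{\eps^{1/2}}\wedge\dfrac{d^{4/3}}{\eps^{2/3}}\Bigr)$\\
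$\sqrt{\ell_V}\,\inf_\mu W_2(\mu,\pi^\star)\le\eps$ &
$\widetilde O\Bigl(\dfrac{\kappa^{2/3}d^{7/6}}{\eps^{1/3}}\Bigr)$ &
$\Theta\Bigl(\dfrac{\kappa^{1/6}d^{7/6}}{\eps^{1/3}}\wedge\dfrac{d^{6/5}}{\eps^{2/5}}\Bigr)$\\[1ex] \hline
\end{tabular}
\caption{Dimension of the polyhedral set. The middle column refers to the higher-order dictionary of \citet[Theorems 5.7 and 5.9, Corollary C.3]{JCP}.}\label{tab}
\end{table}

\paragraph*{Lower bounds.}
Our lower bounds (Theorem~\ref{thm:lower}) apply to every finite-dimensional, closed, geodesically convex set of product measures. The last two rows of Table~\ref{tab} are optimal throughout. The first row is optimal in $d$ and $\eps$ for each fixed finite $\kappa\ge2$. It is optimal in all three parameters when $d\ge\kappa^4\eps^{-1}\log^{3/2}(e/\eps)$. Section~\ref{sec:conclusion} describes the cases that remain open.

\paragraph*{Organization.}
Section~\ref{sec:background} collects facts about quantile functions. Section~\ref{sec:splines} defines the polyhedral sets and states two univariate estimates. Section~\ref{sec:mfvi} contains the main theorems and their computational consequence. Proofs are in the appendices.

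\subsubsection*{Related work}

The structure of $\pi^\star$ under strong log-concavity was studied by \citet{LMY}. Other algorithms for~\eqref{eq:mfvi} include coordinate ascent \citep{AL} and particle methods \citep{DWZZ}. The polyhedral method has been extended to structured and radial families \citep{SWZCP,GCFP}. Quantile functions were used as variational parameters by \citet{HLDC}.

The closest later work is that of \citet{Nyl}. For log-smooth targets, they treat the entropy by proximal steps and obtain an iteration count of order $\sqrt\kappa$, up to logarithms, at every resolution. They also give finite-dimensional formulations with error guarantees. We use their proximal scheme in Section~\ref{sec:comp}, and we claim no novelty for the iteration count.

Our proofs borrow several classical tools. Graded meshes and the Aubin--Nitsche duality argument come from finite element analysis; see \citet[Section~3.2]{Cia} for the latter. Averaging over a random family is a standard way to bound Kolmogorov widths from below, and our best approximation rates parallel the $L^2$ widths of third-order Sobolev balls \citep{Pin}. We glue potentials together by the regularization of \citet{LL}. Approximation from below in the convex order also occurs for log-concave projections \citep{DSS}.

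\section{Background on quantile functions}\label{sec:background}

The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and the letters $c,C$ refer to positive absolute constants, unless a subscript indicates otherwise. For $u\in(0,1)$ we write $\bar u\defeq u\wedge(1-u)$.

Throughout, $V:\R^d\to(-\infty,\infty]$ is convex and lower semicontinuous, with $0<\int e^{-V}<\infty$. Most statements assume in addition:
\begin{enumerate}[label=$(\mathsf{WC})$,leftmargin=*]
\item\label{wc} $V$ is $\ell_V$-strongly convex and $L_V$-smooth, where $\ell_V>0$ and $\kappa\defeq L_V/\ell_V\in[1,\infty]$.
\end{enumerate}
Here $L_V$-smooth means that $V$ is finite and has an $L_V$-Lipschitz gradient. For $L_V=\infty$ it imposes no condition.

We identify a product measure having finite second moment with the vector $Q=(Q_1,\dots,Q_d)$ of its marginal quantile functions, an element of $\HH\defeq L^2(0,1)^d$. Then $W_2$ is the distance of $\HH$, and geodesics are segments. Up to an additive constant, $\kl\cdot\pi=\cV+\cH$, where
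\[
\cV(Q)\defeq\int_{(0,1)^d}V\bigl(Q_1(x_1),\dots,Q_d(x_d)\bigr)\dd x\,,\qquad
\cH(Q)\defeq-\sum_{i=1}^d\int_0^1\log Q_i'\,,
\]
and $Q_i'$ is the almost everywhere derivative. Under~\ref{wc}, the functional $\cV$ is $\ell_V$-strongly convex and $L_V$-smooth on $\HH$, and $\cH$ is convex. The minimizer $\pi^\star$ exists, because $\kl\cdot\pi$ has weakly compact sublevel sets. It is unique, and every product measure $\mu$ satisfies
\begin{equation}\label{eq:growth}
\frac{\ell_V}2\,W_2^2(\mu,\pi^\star)\le\kl\mu\pi-\kl{\pi^\star}\pi\,.
\end{equation}

\paragraph*{Marginal potentials.}
For a product measure $\mu$ with $\kl\mu\pi<\infty$, put $U_i(x_i)\defeq\int V\dd\bigotimes_{j\ne i}\mu_j$. This function is convex and inherits~\ref{wc} from $V$. Also $0<\int e^{-U_i}<\infty$, because $\int V\dd\mu<\infty$ and $V$ grows at least linearly. Replacing $\mu_i$ by $\nu\propto e^{-U_i}$ decreases the objective by $\kl{\mu_i}\nu$. In particular, $\pi_i^\star\propto e^{-U_i}$ when $\mu=\pi^\star$. If $L_V<\infty$, then $\nabla\cV(Q)_i=U_i'\circ Q_i$.

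\paragraph*{Profiles.}
Let $\nu\propto e^{-U}$ be a log-concave density on $\R$ with quantile function $Q$. Its \emph{profile} is $I\defeq1/Q'=\nu\circ Q$. Since $I'=-U'\circ Q$, the profile is concave; see \citet{BL} for background. If $U'$ is Lipschitz, then $-II''=U''\circ Q$.

For any positive concave $I$ on $(0,1)$, the ratio $I(u)/u$ is non-increasing and $I(u)/(1-u)$ is non-decreasing. Hence
\begin{equation}\label{eq:concave}
|I'(u)|\le I(u)/\bar u\,,\qquad I(u)\ge\bar u\sup I\,.
\end{equation}
For $K\in[1,\infty]$, we call such a function \emph{$K$-regular} if $-I''\le KI/\bar u^2$ as measures. Every positive concave function is $\infty$-regular by convention. If $U$ is $1$-strongly convex, then $\sup I=\sup\nu\gtrsim1$ by comparison with a Gaussian. Thus, if $U$ is $1$-strongly convex and $\kappa$-smooth,
\begin{equation}\label{eq:profile}
Q'\lesssim1/\bar u\qquad\text{and}\qquad I\text{ is $C\kappa$-regular}\,.
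\end{equation}

\section{A polyhedral set of splines}\label{sec:splines}

Fix an integer $J\ge1$ and define the knots
\[
u_k\defeq\tfrac12\,(k/J)^8\,,\qquad u_{2J-k}\defeq1-u_k\,,\qquad 0\le k\le J\,.
\]
For $1\le k\le2J$, the \emph{cell} $E_k\defeq[u_{k-1},u_k]$ has length $h_k$ and \emph{rank} $r_k\defeq k\wedge(2J+1-k)$. The two cells of rank one are the \emph{end cells}, and the others are \emph{inner cells}. Let $\phi_1,\dots,\phi_{2J-1}$ be the continuous functions that are affine on each inner cell, constant on each end cell, and satisfy $\phi_k(u_l)=\mathbf 1_{k=l}$ for $1\le l\le2J-1$. They sum to one.

\begin{definition}
Let $\cS_J$ be the set of functions $u\mapsto v+\sum_k\lambda_k\int_0^u\phi_k$ with $v\in\R$ and $\lambda\in\R_+^{2J-1}$. Let $\cP_J$ be the set of product measures whose marginal quantile functions lie in $\cS_J$.
\end{definition}

In the terminology of \citet{JCP}, $\cP_J$ is the pushforward of the standard Gaussian by the augmented cone generated by the maps $x\mapsto(\int_0^{\Phi(x_i)}\phi_k)\,e_i$, where $\Phi$ is the Gaussian distribution function. Its dimension is $2Jd$.

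Write $\hat\nu\preceq_{\rm cx}\nu$ if $\int f\dd\hat\nu\le\int f\dd\nu$ for all convex $f$. Our first estimate approximates a log-concave density from below in this order. Applying it to each marginal cannot increase the potential energy, however rough $V$ is. This is what allows us to dispense with smoothness.

\begin{proposition}[Approximation in the convex order]\label{prop:cx}
Let $\nu$ be a log-concave density on $\R$ whose profile $I$ is $K$-regular. There exists $\hat\nu\preceq_{\rm cx}\nu$ with quantile function in $\cS_J$ such that
\[
\cH(\hat\nu)-\cH(\nu)\lesssim\frac{K\wedge J}{J^4}\,,\qquad
W_2(\hat\nu,\nu)\lesssim\frac{\sqrt{K\wedge J}}{J^3\sup I}\,.
\]
\end{proposition}

The second estimate concerns the first-order conditions for minimization over $\cP_J$. It bounds the residual of a solution, with a weight that will absorb the tails.

\begin{proposition}[Residual estimate]\label{prop:res}
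Let $I$ be positive and concave on $(0,1)$. Suppose that $q=\sum_k\lambda_k\phi_k$ has positive coefficients and that $\int\phi_k\,(I-1/q)=0$ for all $k$. Then $\lambda_kI(u_k)\asymp1$ for all $k$, and $qI\lesssim1$. If $I$ is $K$-regular, then
\[
\sum_{k=1}^{2J}\frac1{r_k^2}\int_{E_k}(qI-1)^2\lesssim\frac{K\wedge J}{J^6}\,.
\]
\end{proposition}

Both propositions are proved in Appendix~\ref{app:splines}.

\section{Application to mean-field variational inference}\label{sec:mfvi}

\subsection{Approximation guarantees}\label{sec:upper}

\begin{theorem}[Upper bounds]\label{thm:upper}
Assume~\ref{wc} with $\kappa\in[1,\infty]$, and let $\pd$ minimize $\kl\cdot\pi$ over $\cP_J$. For all $d,J\ge1$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\displaystyle\sqrt{\ell_V}\inf_{\mu\in\cP_J}W_2(\mu,\pi^\star)\lesssim\frac{\sqrt{d\,(\kappa\wedge J)}}{J^3}$.
\item $\displaystyle\kl\pd\pi-\kl{\pi^\star}\pi\lesssim\frac{d\,(\kappa\wedge J)}{J^4}$.
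\item $\displaystyle\sqrt{\ell_V}\,W_2(\pd,\pi^\star)\lesssim\frac{\sqrt{d\,(\kappa\wedge J)\,(\kappa\wedge J^2)}}{J^3}$.
\end{enumerate}
If $\pi$ is only log-concave, then the infima of $\kl\cdot\pi$ over $\cP_J$ and over all product measures differ by $O(d/J^3)$.
\end{theorem}

Parts (a) and (b) follow from Proposition~\ref{prop:cx}. Combining (b) with~\eqref{eq:growth} gives a Wasserstein error of order $J^{-2}$ for fixed $\kappa$, which is the order obtained by \citet{JCP}. We gain the remaining factor of $J$ by duality. The argument uses a secant of $\nabla\cV$ in place of a Hessian, so it needs neither third derivatives of $V$ nor a small initial error. See Appendix~\ref{app:upper}.

\subsection{Lower bounds}\label{sec:lower}

A \emph{model} is a set $\cP$ of product measures that is closed, convex, and finite-dimensional as a subset of $\HH$, and that contains a measure of finite entropy. We write $\dim\cP$ for the dimension of its affine hull. This covers all non-degenerate polyhedral sets of product measures. Indeed, such a set is isometric to a Euclidean polyhedron \citep[Section~3.2]{JCP}, and an isometry of a convex set into a Hilbert space is affine. With $N$ generators and translations, the dimension is at most $N+d$.

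Let $\pd$ be the KL minimizer over $\cP$, and put $\gap(V)\defeq\kl\pd\pi-\kl{\pi^\star}\pi$. Taking suprema over all $V$ that satisfy~\ref{wc} with $\ell_V=1$ and $L_V=\kappa$, define
\begin{gather*}
\Dist(\cP,\kappa)\defeq\sup_V\inf_{\mu\in\cP}W_2(\mu,\pi^\star)\,,\qquad
\Gap(\cP,\kappa)\defeq\sup_V\gap(V)\,,\\
\Err(\cP,\kappa)\defeq\sup_VW_2(\pd,\pi^\star)\,.
\end{gather*}
The last two are infinite by convention if some such $V$ makes the objective identically infinite on $\cP$. We have $\Dist\le\Err\le\sqrt{2\,\Gap}$.

If $\Dist(\cP,\kappa)<\infty$, then $\cP$ stays within bounded distance of all translates of the standard Gaussian. Every constant vector is then a recession direction of the closed convex set $\cP$. In this case \emph{$\cP$ is invariant under translations}, and $\dim\cP\ge d$.

Set $\Lambda(x)\defeq x/\sqrt{\log(2+1/x)}$ for $x>0$.

\begin{theorem}[Lower bounds]\label{thm:lower}
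Let $d,J\ge1$ and $\kappa\in[2,\infty]$. Every model with $\dim\cP\le2Jd$ satisfies:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\displaystyle\Dist(\cP,\kappa)\gtrsim\frac{\sqrt{d\,(\kappa\wedge J)}}{J^3}$.
\item $\displaystyle\Gap(\cP,\kappa)\gtrsim\frac{d\,(\kappa\wedge J)}{J^4}$.
\item $\displaystyle\Err(\cP,\kappa)\gtrsim\frac{\sqrt d\,(\kappa\wedge J)}{J^3}\wedge\Lambda\Bigl(\frac d{J^4}\Bigr)$.
\item If, in addition, $\Gap(\cP,\kappa')\le Ad\kappa'/J^4$ for all $\kappa'\ge1$, then
\[
\Err(\cP,\kappa)\gtrsim_A\frac{\sqrt{d\,(\kappa\wedge J)\,(\kappa\wedge J^2)}}{J^3}\wedge\Lambda\Bigl(\frac{d\,(\kappa\wedge J)}{J^4}\Bigr)\,.
\]
\end{enumerate}
\end{theorem}

Parts (a) and (b) match Theorem~\ref{thm:upper} without restriction. The terms involving $\Lambda$ grow linearly in $d$, so they are inactive in high dimension. There, part (c) matches Theorem~\ref{thm:upper}(c) for $\kappa\le J$. Part (d) matches it for all $\kappa$, among models with the optimal rate for the KL gap. These include $\cP_J$ itself.

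Parts (a) and (b) use product targets. For (c) and (d), we add a coordinate whose value switches the other coordinates between two product targets. The model fits one of them better than the other, and this displaces the mean of the added coordinate. See Appendix~\ref{app:lower}, which also contains the proof of the next statement.

\begin{corollary}[Optimal dimension]\label{cor:size}
Let $d\ge1$, $\kappa\in[2,\infty]$, and $\eps\in(0,1]$. The least dimensions of models with $\Err\le\eps$, with $\Gap\le\eps^2$, and with $\Dist\le\eps$ obey the respective bounds in the last column of Table~\ref{tab}. The first of these dimensions is $\Theta_\kappa(d^{7/6}\eps^{-1/3})$ for each finite $\kappa$, and it is
\[
\Theta\bigl(\kappa^{1/3}d^{7/6}\eps^{-1/3}\bigr)\qquad\text{whenever}\qquad d\ge\kappa^4\eps^{-1}\log^{3/2}(e/\eps)\,.
\]
\end{corollary}

\subsection{Computational guarantees}\label{sec:comp}

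Following \citet{Nyl}, we minimize $\cV+\cH$ by the accelerated proximal gradient method. Starting from $Y^{(0)}=Q^{(0)}\in\cP_J$, set
\begin{equation}\label{eq:fista}
\begin{aligned}
Q^{(t+1)}&=\operatorname*{arg\,min}_{Q\in\cP_J}\Bigl\{\langle\nabla\cV(Y^{(t)}),Q\rangle+\cH(Q)+\frac{L_V}2\,\|Q-Y^{(t)}\|^2\Bigr\}\,,\\
Y^{(t+1)}&=Q^{(t+1)}+\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\,(Q^{(t+1)}-Q^{(t)})\,.
\end{aligned}
\end{equation}
Once the gradient is known, each step splits into $d$ convex problems in $2J$ variables, none of which involves $V$.

\begin{corollary}[End-to-end guarantee]\label{cor:alg}
Assume~\ref{wc} with $\kappa<\infty$, and let $\eps\in(0,1]$. Take $J=\lceil C(\kappa\sqrt d/\eps)^{1/3}\rceil$. Start~\eqref{eq:fista} at the uniform measure on the axis-parallel cube of side $L_V^{-1/2}$ centered at the mode of $\pi$. Then $\sqrt{\ell_V}\,W_2(Q^{(t)},\pi^\star)\le\eps$ after $t=O(\sqrt\kappa\log(2\kappa d/\eps))$ iterations, each in $O(\kappa^{1/3}d^{7/6}\eps^{-1/3})$ variables.
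\end{corollary}

The corresponding result of \citet[Corollary~5.14]{JCP} takes $\widetilde O(\kappa^{5/2}d^{1/2}/\eps)$ iterations in $\widetilde O(\kappa^2d^{3/2}/\eps)$ variables. As there, the count assumes exact gradients and exact solutions of the subproblems. It is not a count of pointwise evaluations of $\nabla V$.

\section{Conclusion}\label{sec:conclusion}

Quadratic splines in the quantile variable are optimal for MFVI in best approximation and in excess KL divergence, for smooth and non-smooth targets alike. Their KL minimizer converges to $\pi^\star$ at the optimal order $J^{-3}$ for smooth targets.

Two questions about $\Err$ remain open. First, for $\kappa\le J$ and small $d$, our bounds only place the best possible error between $\sqrt{\kappa d}/J^3$ and $\kappa\sqrt d/J^3$. Second, for $\kappa>J$, we do not know whether a model can beat Theorem~\ref{thm:upper}(c) in high dimension by giving up optimality of the KL gap. At $\kappa=\infty$ and large $d$, the unconditional bounds are $\sqrt d/J^2$ and $\sqrt d/J^{3/2}$.

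\appendix

\section{Proofs for Section~\ref{sec:splines}}\label{app:splines}

We have $h_k\asymp r_k^7/J^8$, so adjacent cells have comparable lengths. On an inner cell, $\bar u\asymp r_kh_k$. By~\eqref{eq:concave}, a positive concave $I$ varies by at most a constant factor over any bounded number of consecutive inner cells. On $E_1$, and symmetrically on $E_{2J}$,
\begin{equation}\label{eq:end}
(u/u_1)\,I(u_1)\le I(u)\le2I(u_1)\,.
\end{equation}
We write $\Pi f\defeq\sum_kf(u_k)\,\phi_k$ for the interpolant of $f$.

\begin{lemma}\label{lem:interp}
Let $I$ be $K$-regular. Put $\theta_k\defeq r_k^{-2}+h_k\int_{E_k}|I''|/I$ for inner cells and $\theta_k\defeq1$ for end cells. Then $|I\,\Pi(1/I)-1|\lesssim\theta_k\lesssim1/r_k$ on $E_k$, and
\[
\sum_k\frac{h_k\theta_k^2}{r_k^2}\lesssim\frac{K\wedge J}{J^6}\,,\qquad
\sum_kh_k\theta_k^2\lesssim\frac{K\wedge J}{J^4}\,.
\]
\end{lemma}

\begin{proof}
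On end cells the pointwise bound follows from~\eqref{eq:end}, and these cells contribute $O(J^{-8})$ to the sums. The function $q=1/I$ is convex, with $q''=|I''|/I^2+2I'^2/I^3$. By~\eqref{eq:concave}, on an inner cell we have $0\le\Pi q-q\le h_k\int_{E_k}q''\lesssim\theta_kq$.

Put $\beta_k\defeq r_kh_k\int_{E_k}|I''|/I$, so that $\theta_k=(\beta_k+1/r_k)/r_k$. For $R\ge2$, consider the cells with $R\le r_k<2R$ on one side of $1/2$. On their union, $\bar u$ and $I$ each vary by a constant factor, and $|I''|$ has mass $O(I/\bar u)$ by~\eqref{eq:concave}. Hence $\sum\beta_k\lesssim1$ over this group. In particular $\theta_k\lesssim1/r_k$.

Regularity gives $\beta_k\lesssim K/R$, so $\sum\beta_k^2\lesssim(K\wedge R)/R$ and $\sum\theta_k^2\lesssim(K\wedge R)/R^3$ over the group. The group therefore contributes $O((K\wedge J)R^2/J^8)$ to the first sum. Summing over dyadic $R\le J$ proves the first bound. The second follows because $r_k\le J$.
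\end{proof}

We use two standard characterizations of the convex order for integrable laws on $\R$ \citep[Theorems 3.A.4 and 3.A.5]{SS}. The relation $\hat\nu\preceq_{\rm cx}\nu$ holds if and only if the quantile functions satisfy $\int_0^t(\hat Q-Q)\ge0$ for all $t$, with equality at $t=1$. It also holds if and only if there is a coupling of $\hat Y\sim\hat\nu$ and $Y\sim\nu$ with $\E[Y\mid\hat Y]=\hat Y$.

\begin{proof}[Proof of Proposition~\ref{prop:cx}]
Let $Q$ be the quantile function of $\nu$, and let $q=Q'=1/I$. Call a cell \emph{central} if $r_k\ge R$, where the absolute constant $R\ge6$ is chosen below. There may be no central cells.

\textbf{Correction on central cells.}
For a central cell, let $\rho_k\defeq(\Pi q-q)\,\mathbf 1_{E_k}\ge0$. Let $\alpha_1$ and $\alpha_2$ be $\phi_{k-4}$ and $\phi_{k-2}$ normalized to have integral one, and let $s_1<s_2$ be their barycenters. For $s\in E_k$, the support of $\alpha_2$ lies in $[s_1,s]$. Bounding a convex $f$ by its chord over $[s_1,s]$, and using $f(s_1)\le\int f\alpha_1$, we get
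\[
f(s)\ge\frac{s-s_1}{s_2-s_1}\int f\alpha_2-\frac{s-s_2}{s_2-s_1}\int f\alpha_1\,.
\]
Define
\[
\sigma_k\defeq\int_{E_k}\Bigl(\frac{s-s_1}{s_2-s_1}\,\alpha_2-\frac{s-s_2}{s_2-s_1}\,\alpha_1\Bigr)\rho_k(s)\dd s\,,\qquad w_k\defeq\rho_k-\sigma_k\,.
\]
Then $\sigma_k$ is a linear combination of $\phi_{k-4}$ and $\phi_{k-2}$. Both $\sigma_k$ and $w_k$ are supported in $D_k\defeq E_{k-4}\cup\dots\cup E_k$, a union of inner cells. Since $s_2-s_1\asymp h_k$, Lemma~\ref{lem:interp} and the inequality above give
\begin{equation}\label{eq:wk}
|\sigma_k|+|w_k|\lesssim\theta_kq\,,\qquad\int w_kf\ge0\quad\text{for all convex }f\,.
\end{equation}
In particular, $w_k$ annihilates affine functions.

\textbf{Shrinking the tails.}
By Lemma~\ref{lem:interp}, there is an absolute $c_0\in(0,1)$ with $c_0\Pi q\le q$ everywhere. Obtain $\tilde q$ from $\Pi q$ by multiplying the coefficient of $\phi_l$ by $c_0$ whenever $u_l$ is an endpoint of a non-central cell. Then $\tilde q\le q$ on non-central cells. On central cells $\tilde q\le q+\rho_k$, with equality if $r_k>R$.

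Set $\hat q\defeq\tilde q-\sum\sigma_k$; such sums run over the central cells. Then
\begin{equation}\label{eq:decomp}
\hat q-q=\sum w_k-b\,,\qquad 0\le b\lesssim q\,,
\end{equation}
where $b$ is supported in the cells of rank at most $R$. Since $\sum|\sigma_k|\lesssim q/R$, we can fix $R$ so that $\sum|\sigma_k|\le c_0q/2$. On inner cells $\tilde q\ge c_0\Pi q\ge c_0q$, so $\hat q\ge c_0q/2$ there. On end cells $\hat q=c_0\Pi q$. Thus $\hat q$ is a combination of the $\phi_l$ with positive coefficients. Let $\hat Q\in\cS_J$ be its primitive with $\int\hat Q=\int Q$, and let $\hat\nu$ be the corresponding law.

\textbf{Convex order.}
The kernel $\Gamma_t(s)\defeq s\wedge t-st$ is non-negative and concave in $s$. By Fubini's theorem, \eqref{eq:wk}, and~\eqref{eq:decomp},
\[
\int_0^t(\hat Q-Q)=-\int\Gamma_t\,(\hat q-q)=\sum\int w_k\,(-\Gamma_t)+\int b\,\Gamma_t\ge0\,.
\]

\textbf{Entropy.}
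The entropy difference is $\int\log(q/\hat q)$. By~\eqref{eq:end}, each end cell contributes at most $\int_0^{u_1}\log(u_1/(c_0u))\dd u\lesssim J^{-8}$. On inner cells, $\hat q/q\ge c_0/2$ implies
\[
\log(q/\hat q)\le-(\hat q-q)\,I+C\,(\hat q-q)^2I^2\,.
\]
Insert~\eqref{eq:decomp}. The function $bI$ is bounded and its support has measure $O(J^{-8})$. The sets $D_k$ have bounded overlap, so $\int(\sum w_kI)^2\lesssim\sum h_k\theta_k^2$. On $D_k$, the function $I$ is within $O(h_k\int_{D_k}|I''|)$ of an affine function. Hence
\[
\Bigl|\int w_kI\Bigr|\lesssim h_k\theta_k\cdot h_k\int_{D_k}\frac{|I''|}I\lesssim h_k\theta_k\sum_{l=k-4}^k\theta_l\,.
\]
The total is $O(J^{-8}+\sum_{l=1}^{2J}h_l\theta_l^2)$, and Lemma~\ref{lem:interp} applies.

\textbf{Wasserstein distance.}
The function $\hat Q-Q$ has mean zero and differs by a constant from $\sum\int_0^uw_k-\int_{1/2}^ub$. It suffices to bound the latter in $L^2$. Recall that $q\le1/(\bar u\sup I)$. The $k$-th summand is supported in $D_k$ and is $O(\theta_k/(r_k\sup I))$. The last term is $O(\log_+(u_*/\bar u)/\sup I)$ for some $u_*\asymp J^{-8}$. Therefore
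\[
(\sup I)^2\,\|\hat Q-Q\|^2\lesssim\sum h_k\theta_k^2/r_k^2+J^{-8}\lesssim(K\wedge J)/J^6\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
We have $\int\phi_k/q=\int\phi_kI\asymp h_kI(u_k)$. Since $\lambda_k\phi_k\le q$, this gives $\lambda_kI(u_k)\lesssim1$, and hence $qI\lesssim1$.

For the reverse bound, take $u=u_k-th_k$ with $t\in[0,1]$. Then $\phi_k(u)\ge1-t$ and $q(u)\le\lambda_k+Ct/I(u_k)$. Thus
\[
\int_0^1\frac{1-t}{\lambda_kI(u_k)+Ct}\dd t\lesssim1\,.
\]
The integral diverges as $\lambda_kI(u_k)\to0$, so $\lambda_kI(u_k)\gtrsim1$.

Put $\tilde q\defeq\Pi(1/I)$ and $\zeta\defeq q-\tilde q=\sum_k\zeta_k\phi_k$. On each cell $E_k$, both $q$ and $\tilde q$ are comparable to a single constant $a_k$. Let $z_k\defeq\max_{E_k}|\zeta|/a_k$. For $R\ge1$, let $\omega_k\defeq(R+r_k)^{-2}$ and $w\defeq\sum_k\omega_k\zeta_k\phi_k$. The hypothesis gives $\int w\,(I-1/q)=0$, that is,
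\begin{equation}\label{eq:test}
\int\frac{w\zeta}{q\tilde q}=\int\frac w{\tilde q}\,(1-I\tilde q)\,.
\end{equation}
On $E_k$ we have $|w-\omega_k\zeta|\le3\omega_ka_kz_k/R$. Also $\int_{E_k}\zeta^2\ge h_ka_k^2z_k^2/4$, because $\zeta$ is affine there. So the left side of~\eqref{eq:test} is at least $(c-C/R)\sum\omega_kh_kz_k^2$. By Lemma~\ref{lem:interp}, the right side is $O(\sum\omega_kh_kz_k\theta_k)$.

Fix $R$ to be a large absolute constant. The Cauchy--Schwarz inequality yields $\sum\omega_kh_kz_k^2\lesssim\sum\omega_kh_k\theta_k^2$. Finally, $\omega_k\asymp r_k^{-2}$ and $|qI-1|\lesssim z_k+\theta_k$ on $E_k$, so Lemma~\ref{lem:interp} completes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:mfvi}}

\subsection{Proofs for Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, except part \textup{(c)}]
Let $\mu$ be a product of log-concave densities. Let $\hat\mu\in\cP_J$ be obtained by applying Proposition~\ref{prop:cx} to each marginal. Take the martingale couplings independently across coordinates. Then $\E[Y\mid\hat Y]=\hat Y$ in $\R^d$, and Jensen's inequality gives $\int V\dd\hat\mu\le\int V\dd\mu$. If all profiles are $K$-regular, it follows that
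\[
\kl{\hat\mu}\pi\le\kl\mu\pi+Cd\,(K\wedge J)/J^4\,.
\]
Updating the $d$ marginals in turn, as in Section~\ref{sec:background}, turns any product measure with finite objective into a product of log-concave densities without increasing the objective. Taking $K=\infty$ proves the last assertion of the theorem. In particular the objective is finite somewhere on $\cP_J$. Under~\ref{wc}, $\pd$ therefore exists and is unique, by lower semicontinuity and strong convexity.

Since $\cP_J$ is invariant under dilations, we may assume $\ell_V=1$. Taking $\mu=\pi^\star$ and using~\eqref{eq:profile} and $\sup I\gtrsim1$ proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}\textup{(c)}]
Again let $\ell_V=1$. For $\kappa\ge J^2$, the claim follows from (b) and~\eqref{eq:growth}. So let $\kappa<J^2$. Write $Q^\star,Q^\diamond$ for the quantile vectors of $\pi^\star,\pd$, and $q_i^\star,q_i^\diamond$ for the derivatives of their components. Put $e\defeq Q^\diamond-Q^\star$.

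\textbf{First-order conditions.}
The profile $I_i=1/q_i^\star$ vanishes at $0$ and $1$, and $I_i'=-\nabla\cV(Q^\star)_i$. Define analogously
\[
\tilde I_i(u)\defeq-\int_0^u\nabla\cV(Q^\diamond)_i\,.
\]
Optimality under translations gives $\tilde I_i(1)=0$. The marginal potentials of $\pd$ satisfy~\ref{wc}, so
\begin{equation}\label{eq:curv}
q_i^\diamond\le-\tilde I_i''\le\kappa q_i^\diamond\,.
\end{equation}
The entropy of $\pd$ is finite, so $q_i^\diamond>0$ almost everywhere. Hence $\tilde I_i$ is concave and positive.

Write $q_i^\diamond=\sum_k\lambda_{ik}\phi_k$. By monotone convergence, the right derivative of the objective in $\lambda_{ik}$ is $\int\phi_k\,(\tilde I_i-1/q_i^\diamond)$. If $\lambda_{ik}=0$, then $q_i^\diamond$ is Lipschitz and vanishes at $u_k$, so this derivative is $-\infty$. This is impossible at a minimizer. Thus all coefficients are positive and all these derivatives vanish.

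Proposition~\ref{prop:res} now gives $1/\sup\tilde I_i\lesssim q_i^\diamond\lesssim1/\tilde I_i$. The lower bound and~\eqref{eq:curv} imply $\tilde I_i(1/2)\gtrsim1/\sup\tilde I_i$. Hence $\sup\tilde I_i\gtrsim1$ and $\tilde I_i\gtrsim\bar u$. The upper bound and~\eqref{eq:curv} then show that $\tilde I_i$ is $C\kappa$-regular. So the residual $s_i\defeq q_i^\diamond\tilde I_i-1$ satisfies
\begin{equation}\label{eq:resid}
\int\frac{s_i\phi_k}{q_i^\diamond}=0\quad\text{for all }k\,,\qquad
\sum_k\frac1{r_k^2}\int_{E_k}s_i^2\lesssim\frac{\kappa\wedge J}{J^6}\,.
\end{equation}

\textbf{The dual problem.}
Let $y\defeq\nabla\cV(Q^\diamond)-\nabla\cV(Q^\star)-e$. The functional $\cV-\frac12\|\cdot\|^2$ is convex and $(\kappa-1)$-smooth, so co-coercivity gives $\|y\|^2\le(\kappa-1)\langle y,e\rangle$. Put $H\defeq\mathrm{id}+y\otimes y/\langle y,e\rangle$, or $H\defeq\mathrm{id}$ if $y=0$. This self-adjoint operator satisfies
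\[
\mathrm{id}\preceq H\preceq\kappa\,\mathrm{id}\,,\qquad(He)_i=-(\tilde I_i-I_i)'\,.
\]
Consider the inner product
\[
[z,\zeta]\defeq\langle Hz,\zeta\rangle+\sum_i\int\frac{z_i'\zeta_i'}{q_i^\star q_i^\diamond}
\]
on the space of locally absolutely continuous $z\in\HH$ with $[z,z]<\infty$. The weights are positive and continuous on $(0,1)$, so this space is complete. By the Riesz theorem, it contains a $z$ with $[z,\zeta]=\langle e,\zeta\rangle$ for all $\zeta$. Taking $\zeta=z$ gives $\langle Hz,z\rangle\le\|e\|^2$. Therefore $f\defeq e-Hz$ satisfies $\|f\|\le2\sqrt\kappa\,\|e\|$.

Constant test functions give $\int f_i=0$. Hence $F_i(u)\defeq-\int_0^uf_i$ obeys $|F_i|\le\sqrt{\bar u}\,\|f_i\|$. Test functions with compactly supported derivative give $z_i'=q_i^\star q_i^\diamond F_i$. Since $q_i^\star\lesssim1/\bar u$ and $q_i^\diamond$ is bounded, $z_i'$ is integrable and $e_i$ grows at most logarithmically at the endpoints. We may thus integrate by parts without boundary terms:
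\begin{equation}\label{eq:dual}
\|e\|^2=\langle f,e\rangle+\langle z,He\rangle
=\sum_i\int\bigl[F_i\,(q_i^\diamond-q_i^\star)+(\tilde I_i-I_i)\,z_i'\bigr]
=\sum_i\int s_i\,q_i^\star F_i\,.
\end{equation}

\textbf{Using orthogonality.}
Fix $i$ and drop it from the notation. Put $\psi\defeq q^\star F$ and $f^\sharp\defeq|f|+|F|/\bar u$. Hardy's inequality on each half of $(0,1)$ gives $\|f^\sharp\|\le3\|f\|$. By~\eqref{eq:concave} and~\eqref{eq:profile}, we have $|\psi|\lesssim f^\sharp$ and $|\psi'|\lesssim f^\sharp/\bar u$.

The functions $\lambda_k\phi_k/q^\diamond$ form a partition of unity. Set $\tilde\psi\defeq\sum_k\psi(u_k)\,\lambda_k\phi_k/q^\diamond$, so that $\int s\tilde\psi=0$ by~\eqref{eq:resid}. On an inner cell, $|\psi-\tilde\psi|\le\int_{E_k}|\psi'|$. On $E_1$, we have $|\tilde\psi|=|\psi(u_1)|\lesssim u_1^{-1/2}\|f\|_{L^2(E_1)}$, and $E_{2J}$ is symmetric. In all cases,
\[
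\|\psi-\tilde\psi\|_{L^2(E_k)}\lesssim r_k^{-1}\,\|f^\sharp\|_{L^2(E_k)}\,.
\]
Subtract $\tilde\psi$ in each term of~\eqref{eq:dual}. The Cauchy--Schwarz inequality over cells and coordinates, together with~\eqref{eq:resid}, gives
\[
\|e\|^2\lesssim\frac{\sqrt{d\,(\kappa\wedge J)}}{J^3}\,\sqrt\kappa\,\|e\|\,.\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:lower}}\label{app:lower}

All four lower bounds use one family of product targets. Let $n\ge1$ and $2\le m\le2J$ be integers, and put
\[
B\defeq\lceil20J/m\rceil\,,\qquad M\defeq mB\,,\qquad h\defeq1/(4M)\,.
\]
Thus $h\asymp1/J$, $B\asymp1/(mh)$, and $mh\le1$. Divide $[1/4,1/2]$ into $M$ intervals of length $h$, grouped into $B$ blocks of $m$ consecutive intervals.

Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi^2=1$. Let $\chi_k(u)\defeq\chi((u-\frac14)/h-k+1)$ be its copy on the $k$-th interval. Fix a smooth $\vartheta$ equal to one on $[0,1/2]$ and to zero on $[3/4,1]$. Let $Q^0$ be the quantile function of $\cN(0,2/3)$.

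A \emph{pattern} is a matrix $\xi\in\{0,1\}^{n\times M}$ with exactly one non-zero entry in each block of each row. The corresponding intervals are called \emph{active}. Define
\[
Q_i^\xi(u)\defeq Q^0(u)+\delta m\,\vartheta(u)\sum_k\xi_{ik}\int_0^u\frac{(u-s)^2}2\,\chi_k(s)\dd s\,.
\]
The perturbation is supported in $[1/4,3/4]$ and has $C^2$ norm $O(\delta mBh)=O(\delta)$. Its third derivative is $\delta m\sum_k\xi_{ik}\chi_k+O(\delta)$. For small $\delta$, the function $Q_i^\xi$ is therefore the quantile function of a smooth density $\nu_i\propto e^{-U_i}$. With $q_i\defeq(Q_i^\xi)'$,
\[
U_i''\circ Q_i^\xi=\frac{q_i''}{q_i^3}-\frac{2q_i'^2}{q_i^4}=\frac32+O(\delta)+\frac{\delta m}{q_i^3}\sum_k\xi_{ik}\chi_k\,.
\]
We fix $\delta$ to be a small absolute constant, so that
\begin{equation}\label{eq:hard}
\tfrac54\le U_i''\circ Q_i^\xi\le\tfrac74+\tfrac m8\,\mathbf 1_{\rm active}\le m\,.
\end{equation}
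The densities $\nu_i$ are bounded by an absolute constant. On $[1/4,1/2]$ we have $q_i\asymp1$, $|q_i'|\lesssim1$, and $\int|q_i''|\lesssim1$.

Put $\nu\defeq\bigotimes_i\nu_i$ and $a\defeq\delta mh^2$. For $Q\in L^2(0,1)^n$, define
\begin{equation}\label{eq:t}
t_{ik}(Q)\defeq h\int(Q_i-Q_i^\xi)\,\chi_k'''\,,\qquad\text{so that}\qquad|t(Q)|\lesssim h^{-3/2}\,\|Q-Q^\xi\|\,.
\end{equation}
Here $|\cdot|$ is the Euclidean norm on $\R^{n\times M}$. The next lemma produces a linear functional, with few large coefficients, that separates $Q^\xi$ from a given subspace.

\begin{lemma}\label{lem:pattern}
Let $\cA\subseteq L^2(0,1)^n$ be an affine subspace of dimension at most $4Jn$. There are a pattern $\xi$ and a vector $p\in\R^{n\times M}$ such that
\[
\langle p,t(Q)\rangle=a\,|p|^2\quad\text{for all }Q\in\cA\,,\qquad
\frac{nB}8\le|p|^2\le nB\,,\qquad
\sum_jp_j^4\,\mathbf 1_{|p_j|>2}\lesssim\frac{nB}m\,.
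\]
\end{lemma}

\begin{proof}
Let $(\cL Q)_{ik}\defeq-h\int(Q_i-Q^0)\,\chi_k'''$. Integration by parts gives $\cL Q^\xi=a\xi$, so $t(Q)=a\xi-\cL Q$. Let $P$ be the orthogonal projection whose kernel is spanned by $\cL(\cA)$ and the indicator vectors of the $nB$ blocks. Its rank is at least $nM-nB-4Jn-1\ge nM/4$. For every pattern, $p\defeq P\xi$ satisfies the first identity, and $|p|^2\le|\xi|^2=nB$.

Choose the active interval of each block uniformly and independently. Each $p_j$ is then a sum of independent centered variables bounded by one, with total variance $P_{jj}/m\le1/m$. Hence $\E|p|^2=\operatorname{rank}(P)/m\ge nB/4$, and $|p|^2\ge nB/8$ with probability at least $1/8$.

Bennett's bound $\E e^{\pm\lambda p_j}\le\exp((e^\lambda-1-\lambda)/m)$, at $\lambda=\log m$, gives $\E m^{|p_j|}\le2e$. Since $x^4\lesssim m^{x-2}$ for $x>2$, we get $\E[p_j^4\mathbf 1_{|p_j|>2}]\lesssim m^{-2}$. By Markov's inequality, the last property holds with probability at least $15/16$ for a suitable constant. Some pattern thus has all three properties.
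\end{proof}

\begin{lemma}\label{lem:product}
For the pattern of Lemma~\ref{lem:pattern}, every product measure $\mu$ with quantile vector $Q\in\cA$ satisfies $W_2(\mu,\nu)\gtrsim\sqrt{nm}/J^3$ and $\kl\mu\nu\gtrsim nm/J^4$.
\end{lemma}

\begin{proof}
Write $t=t(Q)$. Then $|t|\ge a|p|$, and~\eqref{eq:t} gives $\|Q-Q^\xi\|\gtrsim h^{3/2}a\sqrt{nB}\asymp\sqrt{nm}\,h^3$.

For the second bound, assume that the divergence is finite, and let $I_i=1/q_i$. Strong convexity of $U_i$ and integration by parts give
\[
\kl{\mu_i}{\nu_i}\ge\tfrac12\|Q_i-Q_i^\xi\|^2+\int I_i\dd Q_i-1-\int\log(Q_i'I_i)\,.
\]
Let $\psi\in C_c^\infty(0,1)$ satisfy $|\psi|\le I_i/2$. The inequalities $\log x\le x-1$ and $\log(1+x)\ge x-x^2$, the latter for $|x|\le1/2$, imply
\[
-\log(Q_i'I_i)\ge1-(I_i+\psi)\,Q_i'+\psi q_i-\psi^2q_i^2\,.
\]
Since $Q_i$ is monotone, $\int(I_i+\psi)\,Q_i'\le\int(I_i+\psi)\dd Q_i$. Therefore
\[
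\kl{\mu_i}{\nu_i}\ge\tfrac12\|Q_i-Q_i^\xi\|^2+\int\psi'\,(Q_i-Q_i^\xi)-\int\psi^2q_i^2\,.
\]
Take $\psi=h^2\sum_ky_{ik}\chi_k''$. This is allowed if $\|y\|_\infty\le c_1$ for a small absolute $c_1$. Summing over $i$ and using~\eqref{eq:t},
\[
\kl\mu\nu\ge h\sum_j\bigl(ch^2t_j^2+y_jt_j-Cy_j^2\bigr)\,.
\]
For arbitrary $y$, apply this to $y_j\mathbf 1_{|y_j|\le c_1}$. When $|y_j|>c_1$, use $ch^2t_j^2\ge y_jt_j-Ch^{-2}y_j^4$. We obtain
\[
\kl\mu\nu\ge h\sum_j\bigl(y_jt_j-Cy_j^2-Ch^{-2}y_j^4\bigr)\qquad\text{for all }y\,.
\]
Now $a\le h$ and $\sum_jp_j^4\lesssim|p|^2$. Taking $y=\eta ap$, with a small absolute $\eta$, gives $\kl\mu\nu\gtrsim ha^2|p|^2\asymp nmh^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(a)} and \textup{(b)}]
Apply Lemma~\ref{lem:product} with $n=d$, $m=2\vee\lfloor\kappa\wedge J\rfloor$, and $\cA$ the affine hull of $\cP$. The target $\pi=\nu$ is admissible by~\eqref{eq:hard}, and $\pi^\star=\nu$.
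\end{proof}

The remaining parts rest on the following lemma. It converts a difference between two KL gaps into a Wasserstein error for a third target.

\begin{lemma}\label{lem:amp}
Let $d\ge2$ and $3\le\kappa<\infty$, and let $\cP$ be a model. For $2\le i\le d$, let $U_i^\pm$ satisfy $1\le(U_i^\pm)''\le\kappa/3$, and suppose that $G_i\defeq U_i^+-U_i^-$ obeys $|G_i|+|G_i'|\lesssim1$. Let $\pi^\pm\propto\exp(-x_1^2/2-\sum_{i\ge2}U_i^\pm(x_i))$, and let $\mu^\pm$ minimize $\kl\cdot{\pi^\pm}$ over $\cP$. For a product measure $\mu$, put
\[
\Sigma(\mu)\defeq\Bigl|\sum_{i\ge2}\int G_i\dd\mu_i\Bigr|+\sum_{i\ge2}\int\Bigl(G_i^2+\frac{G_i'^2}\kappa\Bigr)\dd\mu_i\,,
\]
and let $\Sigma_*\defeq\Sigma(\pi^+)\vee\Sigma(\mu^-)$. If $\kl{\mu^+}{\pi^+}-\kl{\mu^-}{\pi^-}\ge\Gamma>0$, then
\[
\Err(\cP,\kappa)\gtrsim\frac\Gamma{\sqrt{\Gamma+\Sigma_*}}\wedge\Lambda(\Gamma)\,.
\]
\end{lemma}

\begin{proof}
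We may assume $\mathsf e\defeq\Err(\cP,\kappa)<\infty$, so that $\cP$ is invariant under translations.

\textbf{Linear tilts.}
Let $V$ be $1$-strongly convex and $\kappa$-smooth. Consider the minimum of $\int(V-bx_1)\dd\mu+\cH(\mu)$, either over $\cP$ or over all product measures. Each is a finite concave function of $b\in\R$. Where it is differentiable, its derivative is minus the mean of $x_1$ under the minimizer. The two means differ by at most $\mathsf e$. Hence $b\mapsto\gap(V-bx_1)$ is $\mathsf e$-Lipschitz.

\textbf{Gluing the two targets.}
For $\tau>0$, let $V_\pm\defeq x_1^2/2\pm\tau x_1+\sum_iU_i^\pm(x_i)$ and $D\defeq V_+-V_-=2\tau x_1+\sum_iG_i(x_i)$. Put $L\defeq\kappa/3\ge1$. The functions $f_\pm\defeq V_\pm-|x|^2/2$ are convex and $L$-smooth. Define
\[
g(z)\defeq\sup_v\bigl\{(f_+\vee f_-)(z+v)-L|v|^2\bigr\}\,,\qquad
f(x)\defeq\inf_z\bigl\{g(z)+L|x-z|^2\bigr\}\,.
\]
The function $g$ is finite and convex, so its Moreau envelope $f$ is convex and $2L$-smooth. Thus $V\defeq f+|x|^2/2$ is $1$-strongly convex and $\kappa$-smooth.

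Taking $v=x-z$ shows that $f\ge f_+\vee f_-$. Taking $z=x-\nabla f_\pm(x)/(2L)$ gives
\[
f(x)\le\sup_w\bigl\{(f_+\vee f_-)(x+w)-\langle\nabla f_\pm(x),w\rangle-L|w|^2\bigr\}
\le f_\pm(x)\vee\Bigl(f_\mp(x)+\frac{|\nabla D(x)|^2}{2L}\Bigr)\,.
\]
With $S_\pm(x)\defeq\sum_{i\ge2}\bigl(\mp G_i+G_i'^2/(2L)\bigr)(x_i)$, it follows that
\begin{equation}\label{eq:glue}
0\le V-V_\pm\le(\mp2\tau x_1+2\tau^2+S_\pm)_+\,.
\end{equation}

\textbf{Comparing two tilts.}
The potential $V_\pm\mp4\tau x_1$ corresponds to $\pi^\pm$ translated by $\pm3\tau e_1$. Let $Y$ have a product law $\mu$. Couple $Y_1$ optimally with $Z\sim\cN(0,1)$, independently of the other coordinates. The summands of $S_\pm(Y)$ are independent and bounded, so $\E e^{S_\pm(Y)}\le e^{C\Sigma(\mu)}$. Using~\eqref{eq:glue}, $2\tau|Y_1-Z|\le\tau^2+|Y_1-Z|^2$, and $x_+\le e^x$, we get
\begin{align*}
\E(V-V_\pm)(Y\pm3\tau e_1)&\le\E|Y_1-Z|^2+\E e^{\mp2\tau Z-3\tau^2+S_\pm(Y)}\\
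&\le W_2^2\bigl(\mu_1,\cN(0,1)\bigr)+e^{C\Sigma(\mu)-\tau^2}\,.
\end{align*}
For $V-4\tau x_1$, use $V\ge V_+$ in the minimum over $\cP$, and test the translate of $\pi^+$ in the minimum over product measures. For $V+4\tau x_1$, test the translate of $\mu^-$ in the former minimum, and use $V\ge V_-$ in the latter. This gives
\begin{align*}
\gap(V-4\tau x_1)&\ge\kl{\mu^+}{\pi^+}-e^{C\Sigma_*-\tau^2}\,,\\
\gap(V+4\tau x_1)&\le\kl{\mu^-}{\pi^-}+\mathsf e^2+e^{C\Sigma_*-\tau^2}\,.
\end{align*}
By the first step, $\Gamma\le8\tau\mathsf e+\mathsf e^2+2e^{C\Sigma_*-\tau^2}$. Choose $\tau^2=C\Sigma_*+\log(4+4/\Gamma)$. The last term is then at most $\Gamma/2$, so $\mathsf e\gtrsim(\Gamma/\tau)\wedge\sqrt\Gamma$, which implies the claim.
\end{proof}

Convolving the potential $V$ above with a narrow symmetric mollifier preserves~\ref{wc} and changes $V$ by a uniformly small amount. The lower bounds therefore also hold if only $C^\infty$ potentials are allowed.

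In the next two proofs, $n=d-1$ and $\cA$ is the projection of the affine hull of $\cP$ onto the coordinates $2,\dots,d$. Its dimension is at most $2Jd\le4Jn$. We take $\xi$ and $p$ from Lemma~\ref{lem:pattern}, with rows indexed by $2,\dots,d$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(c)}]
If $d=1$ or $\kappa\wedge J<8$, the claim follows from (a). Since $\Err$ is non-decreasing in $\kappa$, we may assume $d\ge2$ and $8\le\kappa\le J$. Take $m=\lfloor\kappa/4\rfloor$. The implicit constants below do not depend on the small parameter $\eta>0$ until it is fixed.

\textbf{The perturbation.}
Put $\bar p_j\defeq p_j\mathbf 1_{|p_j|\le2}$ and $Z_i\defeq\eta h^4\sum_k\bar p_{ik}\chi_k$. Define $G_i$ by
\[
G_i'\circ Q_i^\xi=Z_i'''\,,\qquad\int G_i\dd\nu_i=0\,.
\]
Set $U_i^-\defeq U_i$ and $U_i^+\defeq U_i+G_i$. Since $|Z_i^{(j)}|\lesssim\eta h^{4-j}$ for $j\le4$, we have $|G_i'|\lesssim\eta h$ and $|G_i''|\lesssim\eta$. By~\eqref{eq:hard}, $1\le(U_i^\pm)''\le\kappa/3$ for small $\eta$.

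Dropping the index $i$, we have
\[
(G\circ Q^\xi)'=Z'''q=(Z'q)''-2(Z'q')'+Z'q''\,.
\]
Both $G\circ Q^\xi$ and $(Z'q)'$ have mean zero. The bounds following~\eqref{eq:hard} thus give $G\circ Q^\xi=(Z'q)'+O(\eta h^3)$. In particular $|G|\lesssim\eta h^2$.

The law $\nu^+\propto e^{-U^+}$ has density $1-G+O(\eta^2h^4)$ with respect to $\nu$. Let $F^+$ be its distribution function. Integrating from the nearer endpoint of $(0,1)$,
\[
F^+(Q^\xi(u))-u=-(Z'q)(u)+O(\eta h^3\bar u)=O(\eta h^3\bar u)\,.
\]
By~\eqref{eq:profile}, the quantile function of $\nu^+$ has derivative $O(1/\bar u)$. It is therefore uniformly within $O(\eta h^3)$ of $Q^\xi$. Hence $W_2(\pi^+,\pi^-)\lesssim\eta\sqrt n\,h^3$.

\textbf{The difference of the gaps.}
We may assume $\Err(\cP,\kappa)\le\eta\sqrt n\,mh^3$, since otherwise the claim holds. Let $\mu$ be either $\mu^+$ or $\mu^-$, and let $Q\in\cA$ consist of its last $n$ quantile functions. Then $\varrho\defeq\|Q-Q^\xi\|\lesssim\eta\sqrt n\,mh^3$. Taylor's formula, \eqref{eq:t}, and Lemma~\ref{lem:pattern} give
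\begin{align*}
\sum_i\int G_i\dd\mu_i&=\eta h^3\langle\bar p,t(Q)\rangle+O(\eta\varrho^2)\\
&=\eta h^3a|p|^2+O\bigl(\eta h^{3/2}\sqrt{nB/m}\,\varrho+\eta\varrho^2\bigr)
=\eta h^3a|p|^2+O(\eta^2nh^4)\,.
\end{align*}
Here $h^3a|p|^2\asymp nh^4$. Fixing $\eta$ to be a small absolute constant, we find $\sum_i\int G_i\dd\mu_i^\pm\asymp nh^4$. By optimality of $\mu^-$ and Jensen's inequality,
\begin{align*}
\kl{\mu^+}{\pi^+}-\kl{\mu^-}{\pi^-}&\ge\kl{\mu^+}{\pi^+}-\kl{\mu^+}{\pi^-}\\
&=\sum_i\Bigl(\int G_i\dd\mu_i^++\log\int e^{-G_i}\dd\nu_i\Bigr)\gtrsim nh^4\,.
\end{align*}

\textbf{The size of the perturbation.}
We have $\sum_i\int G_i'^2\dd\nu_i\lesssim h^3|p|^2\lesssim nh^2/m$. The same bound holds under $\pi^+$, because the marginal density ratios are bounded. It also holds under $\mu^-$, because $|G_i''|\lesssim1$ and $\varrho^2\lesssim nh^2/m$. Moreover $G_i^2\lesssim h^4$ and $|\int G_i\dd\nu_i^+|\lesssim h^4$. Therefore
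\[
\Sigma_*\lesssim nh^4+nh^2/(m\kappa)\lesssim nh^2/m^2\,.
\]
Lemma~\ref{lem:amp} with $\Gamma\asymp nh^4$ gives $\Err(\cP,\kappa)\gtrsim(\sqrt n\,mh^3)\wedge\Lambda(nh^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(d)}]
Let $R=R(A)\ge2$ be chosen below. If $d=1$ or $\kappa\wedge J\le6R$, the claim follows from (a). By monotonicity we may also assume $\kappa\le J^2$. Put $\Delta\defeq d\,(\kappa\wedge J)/J^4$, $m\defeq\lfloor(\kappa\wedge J)/3\rfloor\ge R$, and $w\defeq R/J$.

Let $\omega_i(y)\defeq U_i'(y+w)-U_i'(y-w)$. The preimage of $[y-w,y+w]$ under $Q_i^\xi$ meets $O(1+wB)$ blocks. By~\eqref{eq:hard}, each active interval contributes $O(1/B)$ to $\int(U_i''-2)_+$, and the rest of the line contributes nothing. Since $\nu_i$ has bounded density, Fubini's theorem yields
\[
\sup\omega_i\lesssim w+1/B\lesssim m/J\,,\qquad\int\omega_i\dd\nu_i\lesssim w\,.
\]
Set $U_i^+\defeq U_i$ and $U_i^-(y)\defeq c_i+\frac1{2w}\int_{-w}^wU_i(y+s)\dd s$, where $c_i$ makes $G_i=U_i^+-U_i^-$ centered under $\nu_i$. Then $(U_i^-)''=\omega_i/(2w)$ lies between $1$ and $m\wedge(Cm/R)$.

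The hypothesis gives $\kl{\mu^-}{\pi^-}\lesssim A\Delta/R$, while Lemma~\ref{lem:product} gives $\kl{\mu^+}{\pi^+}\gtrsim\Delta$. For $R$ large enough in terms of $A$, we can thus take $\Gamma\asymp\Delta$ in Lemma~\ref{lem:amp}.

We have $|G_i'|\le\omega_i$ and $|G_i+c_i|\le w\omega_i$. Hence $|G_i|+|G_i'|\lesssim1$, and
\[
\int G_i'^2\dd\nu_i\lesssim_Am/J^2\,,\qquad\int G_i^2\dd\nu_i\lesssim_Am/J^4\,.
\]
The marginal $\pi_i^-\propto e^{G_i}\nu_i$ has bounded density with respect to $\nu_i$, and $|\int G_i\dd\pi_i^-|\lesssim\int G_i^2\dd\nu_i$. Therefore $\Sigma(\pi^\pm)\lesssim_A\Delta J^2/\kappa$.

Finally, apply the entropy inequality $\int X\dd\mu^-\le\kl{\mu^-}{\pi^-}+\log\int e^X\dd\pi^-$ to $X=\sum_i(\pm G_i+G_i^2+G_i'^2/\kappa)$. The summands are bounded and independent under $\pi^-$, so
\[
\Sigma(\mu^-)\le\kl{\mu^-}{\pi^-}+C\,\Sigma(\pi^-)\lesssim_A\Delta J^2/\kappa\,.
\]
Lemma~\ref{lem:amp} gives $\Err(\cP,\kappa)\gtrsim_A(\sqrt{\kappa\Delta}/J)\wedge\Lambda(\Delta)$, as claimed.
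\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
The upper bounds follow by solving for $J$ in Theorem~\ref{thm:upper}. Conversely, a model with any of the three guarantees has dimension $N\ge d$. So Theorem~\ref{thm:lower} applies with $J\defeq\lceil N/(2d)\rceil\le N/d$. Parts (a) and (b), together with $\Dist\le\Err$, give all the claims except the last.

For the last claim, let $J_*\defeq(\kappa\sqrt d/\eps)^{1/3}$. The assumption on $d$ gives $J_*\ge\kappa$ and
\[
d/J_*^4=\eps\,(d\eps/\kappa^4)^{1/3}\ge\eps\sqrt{\log(e/\eps)}\,.
\]
Suppose that $J=sJ_*$ with $s\le1$. Then $\kappa\wedge J\ge s\kappa$, so the first term in Theorem~\ref{thm:lower}(c) is at least $\eps/s^2$. The second is at least $c\eps/s^4$. Thus $\Err\le\eps$ forces $s\gtrsim1$, and $N\gtrsim dJ_*$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:comp}}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
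By Theorem~\ref{thm:upper}(c), we have $\sqrt{\ell_V}\,W_2(\pd,\pi^\star)\le\eps/2$ if $C$ is large enough. On the linear span of $\cP_J$, the functional $\cV$ is $\ell_V$-strongly convex and $L_V$-smooth. The functional $\cH$, extended by $+\infty$ outside $\cP_J$, is proper, closed, and convex. For such a sum $F=\cV+\cH$, \citet[Theorem~10.42]{Beck} shows that the iterates~\eqref{eq:fista} satisfy
\[
F(Q^{(t)})-F(Q^\diamond)\le\Bigl(1-\frac1{\sqrt\kappa}\Bigr)^t\Bigl(F(Q^{(0)})-F(Q^\diamond)+\frac{\ell_V}2\,\|Q^{(0)}-Q^\diamond\|^2\Bigr)\,.
\]
By strong convexity, $\ell_VW_2^2(Q^{(t)},\pd)\le4e^{-t/\sqrt\kappa}\,\kl{Q^{(0)}}\pi$. The initial measure belongs to $\cP_J$ because $\sum_k\phi_k=1$. The quadratic upper and lower bounds on $V$ around its minimizer give $\kl{Q^{(0)}}\pi\le\frac d2\log\kappa+Cd$. The triangle inequality completes the proof.
\end{proof}

\end{document}
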